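# A Rice theorem for block-parallel automata networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of every monadic second-order (MSO) property of the dynamics $F$ of Boolean automata networks under block-parallel schedules. Three properties are in coNP: "$F$ is bijective", "$F$ misses at most one configuration", and "$F^2$ misses at most one configuration". Up to finitely many network sizes, every MSO property is either a Boolean combination of these three or PSPACE-complete. In particular, every nontrivial MSO property of the limit dynamics is PSPACE-complete. The theorem also settles the identity and subdynamics problems left open by Perrot, Sené and Tapin.

## 1. Introduction

### The model

A network on $\Omega=\{0,1\}^n$ is given by $n$ circuits $f_i:\Omega\to\{0,1\}$. A block-parallel schedule partitions the automata into sequences, called *o-blocks*. At substep $t\ge0$, each o-block of length $p$ updates its element number $t\bmod p$.

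Let $W_t$ be the set of automata updated at substep $t$, let $g_t:\Omega\to\Omega$ be the resulting map, and let $\ell$ be the least common multiple of the o-block lengths. The *dynamics* is
$$F=g_{\ell-1}\cdots g_1g_0 .$$
Products are compositions, with the right factor applied first. We identify a self-map of a finite set with its functional digraph.

For an MSO sentence $\psi$ on digraphs, $\mathrm{BP}(\psi)$ is the problem of deciding whether $F\models\psi$, given the network and the schedule. All reductions are polynomial-time many-one.

### Previous results

Perrot, Sené and Tapin [1] proved PSPACE-completeness for several individual properties: having a fixed point, having a limit cycle of given length, containing a given functional graph, and being constant. They also showed that bijectivity is only coNP-complete, so the obvious Rice-type statement fails unless PSPACE collapses. They left two classification questions open:

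- the complexity of recognising the identity, which they proved coNP-hard and ModP-hard;
- the complexity of finding a fixed subgraph of out-degree at most one.

The best general lower bounds I know are the Rice-like theorems for the parallel schedule: [2] for first-order logic, [3] for MSO, and [4] for Boolean alphabets. They give NP-hardness or coNP-hardness. I know of no later solution to the two questions and of no classification for block-parallel schedules. This account, and the references, are from memory.

### The classification

A *Garden of Eden* of a map $G$ is a point without a preimage. The *defect* $\delta(G)$ is the number of such points. Define the *type* of $G$ by
$$
\operatorname{tp}(G)=\begin{cases}
0&\text{if }\delta(G)=0,\\
1&\text{if }\delta(G)=\delta(G^2)=1,\\
2&\text{if }\delta(G)=1,\ \delta(G^2)=2,\\
3&\text{if }\delta(G)\ge2.
\end{cases}
$$
Each type is first-order definable. Call $\psi$ *tame* if there is a set $I\subseteq\{0,1,2,3\}$ such that, for all large $n$, a map on $2^n$ points satisfies $\psi$ exactly when its type is in $I$.

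**Theorem 1.** *Let $\psi$ be an MSO sentence.*

**(a)** *If $\psi$ is not tame, then $\mathrm{BP}(\psi)$ is PSPACE-complete.*

**(b)** *If $\psi$ is tame, then $\mathrm{BP}(\psi)$ lies in the Boolean hierarchy over NP and has the complexity below. The same table holds for the parallel schedule.*

| $I$ | Complexity |
|---|---|
| $\emptyset$, $\{0,1,2,3\}$ | in P |
| $\{3\}$, $\{2,3\}$, $\{1,2,3\}$ | NP-complete |
| $\{0\}$, $\{0,1\}$, $\{0,1,2\}$ | coNP-complete |
| $\{1\}$, $\{2\}$, $\{1,2\}$ | US-complete |
| $\{0,2,3\}$, $\{0,1,3\}$, $\{0,3\}$ | coUS-complete |
| $\{0,2\}$ | equivalent to deciding "$\#\varphi=0$ or $\#\varphi=\#\varphi'=1$" |
| $\{1,3\}$ | equivalent to the complement of that problem |

Here $\#\varphi$ is the number of satisfying assignments of a Boolean formula $\varphi$, and US is the class of problems reducible to "$\#\varphi=1$".

**Corollary 2.** *Under block-parallel schedules, the following problems are PSPACE-complete.*

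1. *Deciding whether $F$ is the identity. More generally, deciding any MSO property that separates two permutations of $2^n$ points for infinitely many $n$, even when $F$ is promised to be bijective.*
2. *Deciding whether the restriction of $F$ to its periodic points satisfies a fixed MSO sentence, provided the sentence separates two nonempty finite permutations.*
3. *Deciding whether $F$ contains a fixed digraph as a subgraph, for any digraph with at least one arc and out-degree at most one.*
4. *Deciding whether $F$ has at most $d$ Gardens of Eden, for any fixed $d\ge2$. For $d=0$ and $d=1$ this problem is coNP-complete.*

### Method and credits

An MSO sentence can constrain every configuration, as in "$F$ is a single cycle". A reduction therefore cannot add clocks, initialised workspace or unused configurations. Our main construction realises one of two prescribed dynamics exactly, according to the truth of a quantified Boolean formula (QBF). Its clock and workspace automata are themselves part of the prescribed dynamics.

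I use the commutator method of Barrington [5], in the exponential form of Cai and Furst [6]. Computing with uninitialised registers follows Ben-Or and Cleve [7] and the one-hot technique of Cook and Mertz [8]. Pumping as a route to Rice-like theorems comes from [2–4].

Besides the PSPACE-completeness of QBF and the parsimonious Cook–Levin theorem, I use three standard facts.

- **(F1)** Iterated addition, subtraction, comparison, integer division and the run of a fixed finite automaton have fan-in-two circuits of logarithmic depth, constructible in polynomial time. For division see [9].
- **(F2)** Let $\equiv_q$ denote agreement on MSO sentences of quantifier rank at most $q$. On digraphs with at most two distinguished vertices it has finitely many classes. It is preserved by disjoint union and by gluing along distinguished vertices. For a fixed digraph and all large $i$, the disjoint unions of $i$ and of $i+1$ copies are equivalent. See [10].
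- **(F3)** A fixed MSO sentence can be checked in logarithmic space on structures of bounded treewidth [11].

Functional digraphs have treewidth at most two, and $F$ is computable in polynomial space. So (F3) gives $\mathrm{BP}(\psi)\in\mathrm{PSPACE}$ for every $\psi$.

## 2. The tame properties

A *collision* of a map is a two-element set on which it is constant. A *double collision* is a three-element set on which it is constant, or an unordered pair of disjoint collisions.

A map of defect 1 has exactly one collision, and it has type 1 exactly when its Garden of Eden belongs to that collision. A double collision exists exactly when the defect is at least 2, and it is unique when the defect is 2. The defect of a product is at least the defect of each factor.

**Lemma 3.**

1. *If some substep has defect 1, then any $n$ consecutive substeps include a non-bijective one.*
2. *We have $\delta(F)\ge2$ if and only if $\delta(g_{t'}\cdots g_t)\ge2$ for some $0\le t\le t'<\ell$ with $t'-t\le n$.*

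*Proof.* (1) Let $g_t$ have defect 1. It misses a point $a$ and takes a value $b$ twice. Choose $i$ with $a_i\ne b_i$. The $i$-th coordinate of $g_t$ is unbalanced, that is, it does not take the values 0 and 1 equally often. Hence $i\in W_t$ and $f_i$ is unbalanced. Every substep that updates $i$ is therefore non-bijective, and the o-block of $i$ has length at most $n$.

(2) Sufficiency is clear. Conversely, suppose all these short products have defect at most 1. Let $t_1<t_2<\cdots$ be the non-bijective substeps in $[0,\ell)$. By (1), $t_{i+1}-t_i\le n$.

We claim that $g_{t_i}\cdots g_0$ has the same image as $g_{t_i}$. This is clear for $i=1$. If it holds for $i$, then $g_{t_{i+1}}\cdots g_0$ has the same image as the short product $g_{t_{i+1}}\cdots g_{t_i}$. That image misses at most one point and lies in the image of $g_{t_{i+1}}$, so the two are equal. This proves the claim, and hence $\delta(F)\le1$. ∎

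**Proof of Theorem 1(b).** For $a,b\in\mathbb N$, let $\operatorname{tp}(a,b)$ be 0 if $a=0$, 1 if $(a,b)=(1,0)$, 2 if $(a,b)=(1,1)$, and 3 otherwise. We give translations in both directions between networks and pairs of formulas such that $\operatorname{tp}(F)=\operatorname{tp}(\#\varphi,\#\varphi')$.

Given a network, let $F_{\rm in}$ and $F_{\rm out}$ be the products of the first and of the last $\min(n,\ell)$ substeps. Let $\nu$ be the total number of double collisions of the short products in Lemma 3(2). Put
$$a=2\nu+\#\{\text{collisions of }F_{\rm in}\},\qquad b=\#\{\text{double collisions of }F_{\rm in}F_{\rm out}\}.$$
Both are #P functions of the input, so they are the model counts of formulas computable in polynomial time.

If $\delta(F)\ge2$ then $a\ge2$, and if $\delta(F)=0$ then $a=0$. If $\delta(F)=1$, then $\nu=0$, and $F_{\rm in}$ and $F_{\rm out}$ have defect 1 by Lemma 3(1). So $a=1$. Moreover, $F_{\rm in}$ has the same collision as $F$, and $F_{\rm out}$ has the same image as $F$. Hence $\delta(F^2)=\delta(F_{\rm in}F_{\rm out})=1+b$. In every case $\operatorname{tp}(F)=\operatorname{tp}(a,b)$.

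Conversely, given $\varphi(x)$ and $\varphi'(y)$, define a parallel network on triples $(i,x,y)$ with $0\le i\le3$ by
$$(2,x,y)\mapsto(1,x,0)\ \text{ if }\varphi(x)\wedge\varphi'(y),\qquad (1,x,0)\mapsto(0,x,0)\ \text{ if }\varphi(x).$$
All other points are fixed. Its type is $\operatorname{tp}(\#\varphi,\#\varphi')$. Adding variables forced to 0 makes $n$ as large as needed, and instances with bounded $n$ are solvable in polynomial time.

It remains to classify the condition $\operatorname{tp}(a,b)\in I$ on model counts. For $i=1,2,3$, the condition $\operatorname{tp}(a,b)\ge i$ is in NP. It is NP-hard, by taking $a$ to be twice the model count of a formula.

The sets $\{1\}$, $\{2\}$ and $\{1,2\}$ correspond to $a+2b=1$, $ab=1$ and $a+b(b-1)=1$. These conditions are in US, and fixing $b$ to 0 or 1 shows that they are US-hard. The set $\{0,2\}$ gives the stated problem. The other nontrivial sets are complements of those treated. ∎

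## 3. The switching theorem

For a binary word $u$ of length at most $n$, the *cylinder* $[u]\subseteq\Omega$ consists of the configurations with prefix $u$. A permutation of words of one length acts on $\Omega$ by replacing prefixes. For distinct words $u,v$ of equal length, the *merge* $[u\to v]$ replaces the prefix $u$ by $v$ and fixes all other configurations.

A *table* for a permutation $\sigma$ of $\Omega$ is a list of rules $u\mapsto v$ with $|u|=|v|$, such that the cylinders $[u]$ partition $\Omega$ and $\sigma(uy)=vy$. Two cylinders are either nested or disjoint. So tables can be inverted and composed in polynomial time, and their sizes at most add under composition. A permutation of boundedly many words has a table of size $O(n)$.

A *presentation of level $j\le n$* of a map $G:\Omega\to\Omega$ is a factorisation
$$G=\sigma c_k\cdots c_1,\qquad c_i=[u_i\to v_i],\quad k\ge0,$$
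where $\sigma$ is given by a table and the following hold.

- **(P1)** $|u_i|\ge j$ for all $i$, with equality for $i\le2$.
- **(P2)** If $i<i'$, then $[u_{i'}]$ and $[v_{i'}]$ are disjoint from $[u_i]$.
- **(P3)** If $k\ge1$, there is a word $w\ne v_1$ of length $j$ with $\sigma(u_1y)=wy$ for all $y$.

For $k\ge1$, the *mode* is *closed* if $w=u_1$ and *open* otherwise. Two presentations are *compatible* if they have the same level, the same value of $\min(k,2)$, the same mode when $k\ge1$, and the same sign of $\sigma$ when $k\le1$.

Write $\langle\Phi\rangle\in\{0,1\}$ for the truth value of a statement $\Phi$.

**Theorem 4 (switching).** *Let $\mathcal N$ be an infinite arithmetic progression. For $n\in\mathcal N$, let $G_n^0$ and $G_n^1$ be maps on $2^n$ points. Suppose there is a constant $S_0$ such that, given $n\in\mathcal N$ and $S_0\le S<n$, one can compute in time $(n2^S)^{O(1)}$ compatible presentations, of level greater than $S$, of maps isomorphic to $G_n^0$ and $G_n^1$.*

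*Then from a QBF $\Phi$ one can compute in polynomial time a block-parallel network with $n\in\mathcal N$ automata whose dynamics is isomorphic to $G_n^{\langle\Phi\rangle}$.*

The proof is in Section 4. It uses three algebraic lemmas.

**Lemma 5.** *Suppose that $k\ge2$, or that $k=1$, $j=n$ and the mode is open. Then the sign of $\sigma$ can be reversed without changing $G$, $k$, the level or the mode.*

*Proof.* If $|u_k|<n$, precompose $\sigma$ with a transposition inside $[u_k]$, a set that $c_k$ misses. Otherwise replace $c_k$ by $[v_k\to u_k]$ and $\sigma$ by $\sigma\,(u_k\ v_k)$.

For $k\ge2$, (P2) shows that the words $u_1,v_1,w$ are unaffected. For $k=1$, the words $u_1,v_1$ are exchanged and $w$ is unchanged. ∎

**Lemma 6.** *Let $S\le n$. An even permutation $\sigma$ with a table of size $s$ is a product of $O(s+2^S)$ three-cycles of words of length at least $S$, each fixing every fixed point of $\sigma$. They can be found in time polynomial in $s$, $2^S$ and $n$.*

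*Proof.* Refine the table so that all words have length at least $S$. Take a shortest rule $u\mapsto v$ with $u\ne v$. Neither $[u]$ nor $[v]$ contains a fixed point of $\sigma$. So $(u\ v)\sigma$ has a table with the same left sides and more identity rules. Repeating this writes $\sigma$ as a product of swaps, sorted by length.

A swap of length less than $n$ equals $(u0\ v0)(u1\ v1)$ and is even. Hence the number of swaps of length $n$ is even, and we pair them consecutively. Finally, a product of two swaps of equal length is a product of at most two three-cycles on the same words. ∎

By padding, we may assume that $\Phi=\exists x_1\forall x_2\cdots\forall x_m\,\varphi$, where the quantifiers alternate, $m$ is large, and $\varphi$ is a 3-CNF with at most $m$ clauses.

**Lemma 7 (after [5, 6]).** *There are $\beta_0,\dots,\beta_{8^m-1}\in A_5$ with*
$$\beta_{8^m-1}\cdots\beta_0=(1\,2\,3)^{\langle\Phi\rangle},$$
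*such that $\beta_s$ is computed from the bits of $s$ by formulas of depth $O(\log m)$, constructible in polynomial time.*

*Proof.* The value of $\Phi$ is that of the complete binary NAND tree of height $m$ with leaves $\varphi(x)$.

The commutator of two three-cycles sharing exactly one point is a three-cycle. So for each three-cycle $\tau\in A_5$ we can fix three-cycles $\tau_0,\tau_1$ such that, for all bits $a,b$,
$$\tau\,\tau_1^{-b}\tau_0^{-a}\tau_1^{b}\tau_0^{a}=\tau^{\mathrm{NAND}(a,b)}.$$

Define a sequence for each node $x$ and three-cycle $\tau$. At a leaf it is the single letter $\tau^{\varphi(x)}$. At a node of height $i$, concatenate the sequences for
$$(x0,\tau_0),\quad(x1,\tau_1),\quad(x0,\tau_0^{-1}),\quad(x1,\tau_1^{-1}),$$
append $\tau$, and pad with identities to length $8^i$. The sequence for the root and $(1\,2\,3)$ has the required product.

A fixed finite automaton can read the $m$ octal digits of $s$. If some digit is at least 4, it determines $\beta_s$. Otherwise it determines $\tau$ with $\beta_s=\tau^{\varphi(x)}$, where $x$ lists the parities of the digits. Now apply (F1). ∎

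## 4. Proof of the switching theorem

The first few bits of a configuration will name a position on one of two rotating rings. As the rings turn, configurations pass through devices. Each device reads the time from the schedule, restores the memory it used, and applies a fixed permutation at chosen times. Information is lost at one position only.

### 4.1 Parameters

Let $D_0$ be the absolute constant specified in §4.6, and let $Q$ be the least power of two with $Q\ge m^{2D_0+2}$. By the prime number theorem, we can choose distinct primes $p_1,\dots,p_m\in(Q,2Q)$. Put $P=p_1p_2$.

The *memory automata* consist of:

- an o-block of length $p_i$, called *clock $i$*, for each $i\le m$;
- one o-block of length $P$;
- $Q$ *scratch registers* of $2Q$ automata each, all in singleton o-blocks.

Their number $K$ is at most $7Q^2$. Add $S$ *site automata*, also in singleton o-blocks, where $S$ is least such that $2^S\ge Q^5$ and $n=S+K\in\mathcal N$. Thus $2^S=O(Q^5)$, and $\ell=p_1\cdots p_m$ is odd.

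Write a configuration as $xz$, with *site* $x\in\{0,1\}^S$ and *memory* $z\in\{0,1\}^K$. We say that it lies *over* $x$. Split the sites into a *small ring* $\mathbb Z_P$ and a *big ring* $\mathbb Z_R$, where $R=2^S-P$ is odd. Let $\rho$ advance the site by one in its ring and leave the memory unchanged. All cycles of $\rho$ have odd length, so $\rho$ is even. Let $o$ and $o'$ be the sites 0 and 1 of the small ring.

Compute the two presentations, of level $j>S$. If they have at least two merges, use Lemma 5 to make both permutations $\sigma$ even. The two signs now agree in every case. Order the memory automata so that the $j$-th automaton of the configuration is element 0 of the o-block of length $P$. It is updated exactly when $P\mid t$.

If there are merges, put
$$h=o\,0^{j-S-1}1,\qquad h'=o\,0^{j-S},\qquad e=[h\to h'],\qquad H=[h]=\{o\}\times C,$$
which defines $C\subseteq\{0,1\}^K$. If there are none, put $e=\mathrm{id}$ and $H=C=\emptyset$. Let $\Omega'=\Omega\setminus H$.

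If the common sign is even, let $\theta=\mathrm{id}$. Otherwise let $\theta$ transpose the two configurations over $o'$ whose memory is zero except possibly at automaton $j$. In both cases $e$ and $\theta$ commute, and $(e\theta)^2=e$.

### 4.2 Devices

A *device* of length $\Lambda$ occupies three disjoint arcs of $\Lambda$ consecutive sites, called its *tracks*. Different devices are disjoint, and all avoid $o$ and $o'$. For $0\le a<\Lambda$, *column $a$* consists of site number $a$ of each track. We identify the configurations over a column with $\{1,2,3\}\times\{0,1\}^K$.

At time $t$, column $a$ applies a permutation $\iota_{a,t}$ of this set. Each column is of one of two kinds.

- A *gate* applies a fixed permutation, given by a circuit, that changes only the track and the scratch registers. It may read all the memory. An identity gate is called *idle*.
- A *flip* specifies some tracks and some memory automata. On those tracks, it negates those of the specified automata that belong to $W_t$.

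Define $g_t$ by applying all columns, together with $e\theta$ if $P\mid t$, and then applying $\rho$.

These maps are the substeps of a network whose local functions do not depend on $t$. Site and scratch automata are always updated, and their new states do not depend on $t$. The local function of any other automaton negates its state over the sites where a flip specifies it, and keeps its state elsewhere. The one addition is that automaton $j$ performs $e\theta$ over $o$ and $o'$.

The *transfer map* of a device for entrance time $t$ is
$$\iota_{\Lambda-1,t+\Lambda-1}\cdots\iota_{1,t+1}\,\iota_{0,t}.$$
Let $\hat g_t$ apply each device's transfer map to the configurations over its column 0, apply $e\theta$ if $P\mid t$, and fix everything else.

**Lemma 8.** *The dynamics is isomorphic to*
$$\rho^\ell\,(\rho^{-(\ell-1)}\hat g_{\ell-1}\rho^{\ell-1})\cdots(\rho^{-1}\hat g_1\rho)\,\hat g_0. \tag{1}$$

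*Proof.* Let $\Theta_t$ be the permutation that acts over each column $a\ge1$ by the remaining operations $\iota_{\Lambda-1,t+\Lambda-1-a}\cdots\iota_{a,t}$, and is the identity elsewhere. Then
$$\Theta_{t+1}g_t=\rho\,\hat g_t\,\Theta_t .$$
Over a device, both sides perform all remaining operations and advance by one site. Outside the devices, both sides equal $g_t$, because a device is entered only through column 0.

Since $\Theta_\ell=\Theta_0$, the dynamics is conjugate to $(\rho\hat g_{\ell-1})\cdots(\rho\hat g_0)$, which equals (1). ∎

### 4.3 Reading the time

A *test tree* computes a function $\chi(t)\in\{0,1\}$ at its root. Each leaf has a value $t\bmod p_i$ for some $i$. Each inner node obtains its value from its children's values by an arbitrary lookup table. All values lie in $\{0,\dots,2Q-1\}$.

**Lemma 9.** *Consider a test tree with at most $Q$ nodes and depth $D$. Suppose its root has $r$ children, for a constant $r$, and every other node has at most two. Let $Z\subseteq\{0,1\}^K$ be given by a circuit.*

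*Starting at any column of a device, one can place $O(2^r4^DQ)$ columns with the following effect for entrance time $t$. If $\chi(t)=1$ and $z\in Z$, they apply the track cycle $(1\,2\,3)$. Otherwise they do nothing. The gates are constructible in polynomial time.*

*Proof.* Registers are vectors over $\mathbb F_2$, and $\mathbf 1(a)$ denotes the $a$-th unit vector. Assign a scratch register $Y_v$ to each node $v$. We construct a routine $\mathrm{Add}_v$ that adds $\mathbf 1(\text{value of }v)$ to $Y_v$ and restores everything else, whatever the initial memory is.

*Leaves.* Idle until the column number is divisible by $p_i$. Then use a flip specifying all tracks and all of clock $i$. This takes at most $2Q$ columns and adds $\mathbf 1(t\bmod p_i)$ to the clock.

Now perform the following twice: add the clock's contents to $Y_v$ by a gate, then perform that clock operation. The clock is restored, and $Y_v$ gains $\mathbf 1(t\bmod p_i)$.

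*Inner nodes.* Let $v$ have children with registers $Y_1,\dots,Y_b$ and values $a_1,\dots,a_b$. Let $T$ be its lookup table. Define the multilinear map
$$\widehat T(Y_1,\dots,Y_b)=\sum_{i_1,\dots,i_b}Y_1[i_1]\cdots Y_b[i_b]\;\mathbf 1\bigl(T(i_1,\dots,i_b)\bigr).$$
Follow a cyclic Gray code, using $2^b$ calls to the children's routines. This visits each tuple $(Y_i+\varepsilon_i\mathbf 1(a_i))_i$ with $\varepsilon\in\{0,1\}^b$ once, and returns to the initial tuple.

At each tuple, add $\widehat T$ to $Y_v$ by one gate. By multilinearity, the total added is
$$\widehat T(\mathbf 1(a_1),\dots,\mathbf 1(a_b))=\mathbf 1\bigl(T(a_1,\dots,a_b)\bigr).$$

The root's routine therefore has length $O(2^r4^DQ)$, and it adds $\chi(t)$ to a particular scratch bit $y$. Perform twice the gate $(1\,2)^y$ followed by this routine. The effect is $(1\,2)^{\chi(t)}$, with all memory restored. Its commutator, in the appropriate order, with the gate $(2\,3)^{\langle z\in Z\rangle}$ has the required effect. ∎

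### 4.4 The available moves

We install the following devices. Each device $\mathsf X$ has its own *firing function* $\chi_{\mathsf X}$. Its transfer map is the identity when $\chi_{\mathsf X}(t)=0$. Otherwise it is the permutation below, also denoted $\mathsf X$.

| Device | Tracks | Permutation |
|---|---|---|
| $\mathsf A_i$, $0\le i\le K$ | all big | $(1\,2\,3)$ if $z$ begins with $0^i$ |
| $\mathsf B_i$, $1\le i\le K$ | all big | $U_i\,(1\,2\,3)\,U_i$ |
| $\mathsf E_0$ | track 1 small, others big | $(1\,2\,3)$ if $z\notin C$ |
| $\mathsf E_1$ | track 1 small, others big | $(1\,2\,3)$ if $z\in C$ |

Here $U_i$ negates $z_i$ on track 1. If the o-block of $z_i$ has length $p$, then $p$ consecutive flips implement $U_i$ for every entrance time. Device $\mathsf B_i$ places the routine of Lemma 9 between two copies of $U_i$.

In §4.6 we choose firing functions whose routines fit into $Q^2/4$ columns. We can therefore fix the layout now. The small tracks of $\mathsf E_1$ and $\mathsf E_0$ start at sites $2$ and $2+Q^2/4$. The big tracks start at successive multiples of $\Delta=16Q^2$, beginning with the three tracks of $\mathsf A_0$. They use $O(Q^4)<R$ sites.

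Firing $\mathsf X$ at time $t$ contributes $\rho^{-t}\mathsf X\rho^t$ to (1). Call this permutation a *move*. It depends only on $\mathsf X$ and $t\bmod PR$, and its inverse is its square. A move is *safe* if it fixes $H$ pointwise.

**Lemma 10.** *Consider a three-cycle of words of length at least $S$ whose cylinders avoid $H$. It is a product of $O(KR^2)$ safe moves, computable in polynomial time.*

*Proof.* Moves involving only big sites are safe. Device $\mathsf A_0$ gives all site cycles $(x,\ x+\Delta,\ x+2\Delta)$. Since $\gcd(\Delta,R)=1$, these are the consecutive three-cycles in an ordering of the big ring. Insertion sort writes any even permutation of the big sites as a product of $O(R^2)$ of them. By conjugation, we may therefore apply any device with its big tracks on any distinct big sites.

The product $\mathsf B_i\mathsf A_0^{-1}$, taken on the same three sites, negates $z_i$ over two of them. Using a fourth site to absorb the extra negations, we can add any three prescribed vectors to the memories over three prescribed sites. Conjugating $\mathsf A_i$ by these translations gives every three-cycle of words of length $S+i$ over three distinct big sites. This costs $O(KR^2)$ moves.

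Next let $u$ lie over a small site $x$, with $[u]\cap H=\emptyset$. Choosing $t\bmod P$ lets us apply either $\mathsf E$-device at $x$. If $x\ne o$, apply $\mathsf E_0\mathsf E_1$. If $x=o$, apply only $\mathsf E_0$. These moves are safe. They carry $[u]$ to a big site without changing its memory, and they affect only two big sites, which we choose freely.

By conjugation we obtain $(u\ y\ y')$ for any word $u$ avoiding $H$ and any words $y,y'$ of the same length over two further big sites. Finally, $(u\ y\ y')$, $(v\ y\ y')$ and $(w\ y\ y')$ generate the alternating group on these five words, which contains $(u\ v\ w)$. ∎

When $H\ne\emptyset$ we also use one unsafe move. Put $t^*=\ell-P+2$. Firing $\mathsf E_1$ at time $t^*$ gives
$$\kappa=(h\ w_1\ w_2)$$
for two words $w_1,w_2$ of length $j$ over big sites. Evaluating on $h',w_1,w_2$ shows that
$$(h'\ w_2\ w_1)\,e\kappa=d\quad\text{on }\Omega',\qquad\text{where }d=[h'\to w_2]. \tag{2}$$

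Set $\omega=\rho^\ell\kappa$ in open mode. Set $\omega=\rho^\ell$ in closed mode or when there are no merges. In all cases $\omega$ is even and has a table of polynomial size.

### 4.5 Turning the presentations into a program

An *instruction* is either the merge $d$ or a three-cycle as in Lemma 10. A three-cycle may be *guarded*, meaning that it is executed only when $\Phi$ is true. Every instruction maps $\Omega'$ into itself.

**Lemma 11.** *In time $Q^{O(1)}$ one can compute a list of instructions whose product $\Pi$ satisfies*
$$\omega\,\Pi\,e\theta\cong G_n^{\langle\Phi\rangle}.$$

*Proof.* We first treat each presentation $G=\sigma c_k\cdots c_1$ separately, without guards.

Suppose $k\ge1$. In closed mode $\omega(h)=h$, while in open mode $\omega(h)$ is a word over a big site. We can therefore conjugate the presentation by a permutation of at most six words of length $j$ so that
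$$u_1=h,\qquad v_1=h',\qquad w=\omega(h).$$
Then $c_1=e$, and $\omega^{-1}\sigma$ fixes $H$ pointwise.

If $k\le1$, we have $G=\omega\,(\omega^{-1}\sigma\theta)\,e\theta$. The middle factor is even and fixes $H$ pointwise. Lemma 6 turns it into instructions.

If $k\ge2$, then $\theta=\mathrm{id}$ and
$$G=\omega\,(\omega^{-1}\sigma)\,c_k\cdots c_2\,e .$$
Lemma 6 again handles $\omega^{-1}\sigma$. The merge $c_2$ has level $j$, so it is conjugate to $d$ by an even permutation of six words avoiding $H$.

The later merges need only be implemented on $Y=\Omega'\setminus[u_2]$. This set is the image of $c_2e$, and by (P2) the later merges map it into itself.

For $i\ge3$, pad $u_2$ and $v_2$ with zeros to words $\bar u$ and $\bar v$ of length $|u_i|$. Choose an even permutation $\lambda$ of six words with $\lambda(u_i)=\bar u$ and $\lambda(v_i)=\bar v$, such that all six cylinders except $[\bar u]$ lie in $Y$. Then $\lambda(Y)\cap[u_2]=[\bar u]$. Hence
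$$c_i=\lambda^{-1}c_2\lambda\quad\text{on }Y.$$

We now have an unguarded list for each of the two maps. By compatibility, $d$ occurs in both lists or in neither. Since $d^2=d$, we may repeat occurrences until it appears equally often in both.

Align the lists at these occurrences. In each remaining segment, execute the three-cycles for $G_n^1$ when $\Phi$ is true, and those for $G_n^0$ when $\Phi$ is false. To execute $\tau$ only when $\Phi$ is false, use an unguarded $\tau$ followed by a guarded $\tau^{-1}$. ∎

### 4.6 The timetable

Divide time into *slots* of length $2PR$. Since $R$ is odd, each residue modulo $PR$ occurs in each slot at exactly one time $t$ with $t\bmod 2P<P$. To *play* a move in a slot means to fire its device at that time.

Suppose we play moves $\xi_1,\dots,\xi_L$, in order, in distinct slots that all end before time $\ell-P$. In open mode, also fire $\mathsf E_1$ at time $t^*$. Fire nothing else.

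Each multiple of $P$ contributes $e\theta$ to (1), because $\rho^P$ fixes the small ring. Up to and including any playing time, the number of these contributions is odd. Their total number $\ell/P$ is also odd. One occurs at the start of every slot, and the last occurs at time $\ell-P<t^*$. Since $(e\theta)^2=e$, expression (1) equals
$$\omega\,(e\xi_L)\cdots(e\xi_1)\,e\theta. \tag{3}$$

The image of $e\theta$ is $\Omega'$, and $e\xi=\xi$ on $\Omega'$ for every safe move $\xi$. By Lemma 10 and (2), some $M=O(KR^2)$ slots therefore suffice to perform any unguarded instruction. They also suffice for any even permutation of five words of length at least $S$ avoiding $H$. Call $M$ consecutive slots an *epoch*, of length $E=2PRM$.

Number the instructions of Lemma 11 from $0$ to $J-1$. Give each of them $8^m$ consecutive epochs, numbered by $s$.

- For an unguarded instruction, perform it in epoch $0$ and idle afterwards.
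- For a guarded three-cycle, add two words avoiding $H$ to its support. In epoch $s$, perform $\beta_s$ on these five words.

This timetable fits, because $JE\,8^m\le Q^{O(1)}8^m<\ell-P$ for large $m$. By Lemma 7, expression (3) is $\omega\Pi e\theta$. By Lemmas 8 and 11, the dynamics is then isomorphic to $G_n^{\langle\Phi\rangle}$.

It remains to give test trees for the firing functions. For $0\le t<\ell$, write
$$t=(i\,8^m+s)E+t',\qquad 0\le s<8^m,\quad 0\le t'<E.$$
Whether a device fires at time $t$ depends only on the *key*
$$\bigl(\min(i,J),\ t',\ \beta_s,\ \langle s=0\rangle,\ \langle t=t^*\rangle\bigr).$$
The dependence is given by a lookup table computable in polynomial time, without knowing the truth value of $\Phi$. The key has at most $r\log_2Q$ bits, where the constant $r$ depends only on the algorithm assumed in Theorem 4.

To compute the key from the residues $t\bmod p_a$, let $\tau_a\in[0,\ell)$ be congruent to $t$ modulo $p_a$ and to 0 modulo the other primes. Each bit of $\tau_a$ is a function of one leaf. Moreover, $t=\bigl(\sum_a\tau_a\bigr)\bmod\ell$.

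For large $m$, all these integers have at most $m^2$ bits, whatever the constant $D_0$ is. By (F1) and Lemma 7, each bit of the key therefore has a formula of depth $O(\log m)$, with an absolute implied constant. Pack these bits into $r$ values below $Q$ using binary trees of depth at most $\log_2m$. Put the lookup table at the root.

The resulting test tree has depth at most $D_0\log_2m$ for an absolute constant $D_0$. This is the constant used in §4.1. The tree has $O(rm^{D_0})\le Q$ nodes. For large $m$, its routine has
$$O\bigl(2^rm^{2D_0}Q\bigr)\le Q^2/4$$
columns, as required in §4.4.

There are polynomially many sites, and every gate has a circuit constructible in polynomial time. So the whole network is constructible in polynomial time. This proves Theorem 4. ∎

## 5. From logic to presentations

Fix $q$ at least the quantifier rank of $\psi$ and of the sentences defining the four types. Write $\equiv$ for $\equiv_q$.

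### 5.1 Pumping

Let $\alpha:A\to A$ and $\gamma:B\to B$ be maps on nonempty finite sets, with marked points $a\in\alpha(A)$ and $b\in\gamma(B)$. A *family* consists of the maps
$$G_N=\zeta\circ\bigl(\alpha\sqcup(\gamma\times\mathrm{id})\bigr)\quad\text{on}\quad A\sqcup\bigl(B\times\{0,\dots,N-1\}\bigr),\qquad N\ge1,$$
where $\zeta$ has one of three forms:

- *union:* the identity;
- *chain:* the cycle $\bigl(a\ \ (b,0)\ \cdots\ (b,N-1)\bigr)$;
- *star:* the map sending every $(b,i)$ to $a$ and fixing everything else.

The family is *thin* if it is a union or a chain and $\gamma$ is bijective. In that case the collisions and Gardens of Eden of $G_N$ are those of $\alpha$. Otherwise the family is *thick*, and $\delta(G_N)\ge N$.

**Lemma 12.** *Every sufficiently large finite map $G$ is isomorphic to the member $G_1$ of a family with $G_N\equiv G$ for all $N$.*

*Proof.* A large functional digraph has many components, a vertex of large in-degree, or a long simple directed path. In each case we use finiteness and gluing from (F2).

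*Many components.* List the components. Two different nonempty initial unions are equivalent. Let $B$ be their difference. Repeating $B$ gives a union family with the required property.

*A vertex $a$ of large in-degree.* At most one preimage of $a$ is periodic. The others are roots of disjoint in-trees, which we list. Consider the nonempty initial unions of this list, attached to the distinguished vertex $a$. Two are equivalent, so their difference $B$ can be repeated.

Let $b$ be a leaf of $B$. Obtain $\gamma$ by redirecting the roots of $B$ to $b$, and let $\alpha$ be the restriction of $G$ to the complement of $B$. This gives a star family.

*A long simple path $v_0\to\cdots\to v_L$.* Passing to a subpath, assume that its vertices are all periodic or all non-periodic. For $i\ge1$, let $B_i$ contain the vertices whose orbit, at positive times, first meets the path at $v_i$.

The only path vertex in $B_i$ is $v_{i-1}$. Arcs entering $B_i$ end at $v_{i-1}$, and arcs leaving it end at $v_i$. Consider the digraph formed by the arcs with tails in $B_1\cup\dots\cup B_i$, with $v_0$ and $v_i$ distinguished. Two of these digraphs, with indices $i<i'$, are equivalent. So the segment $B=B_{i+1}\cup\dots\cup B_{i'}$ can be repeated.

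Let $A$ be its complement, and put $b=v_i$ and $a=v_{i'}$. Obtain $\alpha$ by redirecting to $a$ the arcs from $A$ to $b$. Obtain $\gamma$ by redirecting to $b$ the arcs from $B$ to $a$. This gives a chain family. ∎

**Lemma 13.** *Fix a family. There is a constant $S_0$ such that, whenever $G_N$ has $2^n$ points and $S_0\le S<n$, a presentation of a copy of $G_N$ can be computed in time $(n2^S)^{O(1)}$.*

- *For a thin family it has level $n$ and $\delta(\alpha)$ merges.*
- *For a thick family it has level $S+1$ and at least two merges.*

*Its mode is independent of $n$ and $S$.*

*Proof.* Choose a representative in each nonempty fibre of $\alpha$, and let $\epsilon_A$ send each point to its representative. Then $\alpha=\sigma_A\epsilon_A$ for a permutation $\sigma_A$, which may match the non-representatives to the Gardens of Eden arbitrarily.

If $\alpha$ is not injective, make these choices as follows.

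> $(*)$ Choose a Garden of Eden $w$ and a collision $\{u,v\}$, named so that $w\ne v$. Make $v$ a representative and set $\sigma_A(u)=w$.

Factor $\gamma=\sigma_B\epsilon_B$ in the same way. Put $\sigma_0=\sigma_A\sqcup(\sigma_B\times\mathrm{id})$.

*Coordinates.* Split $\{0,\dots,N-1\}$ into as many *full* intervals of length $2^{n-S-1}$ as possible. Split the remainder according to its binary expansion. This gives $O(2^S+n)$ intervals. At least three are full if $S_0$ is large, since $N\ge2^n/(|A|+|B|)$.

Consider the sets $\{\beta\}\times U$, for $\beta\in B$ and an interval $U$, together with the singletons of $A$. Their sizes are powers of two that sum to $2^n$. Allocating them in order of decreasing size identifies them with cylinders that partition $\Omega$. Within each cylinder, write the offset in $U$ with its least significant bit first.

The permutation $\sigma_0$ permutes these cylinders by prefix replacement, so it has a small table. So does the chain cycle $\zeta$. On a cylinder $[u]=\{b\}\times U$, it uses the rules $u1^i0\mapsto u0^i1$ and one rule for the last point.

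*Unions and chains.* Take $\sigma=\zeta\sigma_0$. First merge $\{\beta\}\times U$ into $\{\epsilon_B(\beta)\}\times U$, for each non-representative $\beta$ and each interval $U$. Then implement $\epsilon_A$ by merges of single points.

*Stars.* Take $\sigma=\sigma_0$. The points $a'=\sigma_A^{-1}(a)$ and $b'=\sigma_B^{-1}(b)$ are representatives. Between the two groups of merges just described, we must send all points $(b',i)$ to $a'$.

Choose a full cylinder $[u]$ among the sets $\{b'\}\times U$. Merge each of the others into a subcylinder of $[u]$, beginning with two full ones. Then apply
$$[u1\to u0],\quad[u01\to u00],\quad[u001\to u000],\quad\dots$$
Finally merge the remaining point into $a'$.

*Verification.* In all cases (P2) holds by construction. In a thin family, all merges have level $n$. If there are any, begin with the one chosen in $(*)$.

If $\gamma$ is not injective, begin with its merge chosen in $(*)$, applied to two full intervals. The chain cycle moves no Garden of Eden of $\alpha$ or $\gamma$. So (P1) and (P3) hold in both of these cases. **The mode is closed exactly when the Garden of Eden chosen in $(*)$ belongs to the chosen collision.**

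The remaining case is a star with $\gamma$ bijective. Its first two merges are between full cylinders over different intervals, whereas $\sigma_0$ preserves intervals. Again (P1) and (P3) hold. The mode is closed exactly when $\sigma_B(b')=b'$. ∎

### 5.2 The hardness criterion

Let $L_i$ denote a fixed point with a tail of $i$ further vertices.

**Proposition 14.** *There is an integer $n_0$ with the following property. Suppose two maps of the same type on $2^{n_1}$ points disagree on $\psi$, for some $n_1\ge n_0$. Then $\mathrm{BP}(\psi)$ is PSPACE-hard, even on networks whose dynamics has that type.*

*Proof.* We find two families that disagree on $\psi$. Each will consist of equivalent maps of the given type, and each will have a first member of size $2^{n_1}$. We also require compatible presentations whenever two members with odd indices have the same size $2^n$.

For types 0, 1 and 2, the families from Lemma 12 are thin, because equivalence preserves the type.

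*Types 0 and 1.* Such a map permutes its image. Call the sign of this permutation the sign of the map. It equals the sign of $\sigma$ in Lemma 13, and within a family it depends only on the parity of $N$. In type 1 the mode is always closed.

For large $n_1$, there are two equivalent maps of the given type and size with opposite signs. To obtain them, take many fixed points and many two-cycles, together with one $L_1$ in type 1. Then replace two fixed points by a two-cycle. By (F2), this preserves equivalence.

One of our original maps disagrees with both of these maps. Pair it with the one of the same sign, and apply Lemma 12 to each.

*Type 2.* Apply Lemma 12 to the two original maps. Both presentations have level $n$, one merge, and open mode. Lemma 5 makes their signs agree.

*Type 3.* Let $G^*$ have $2^{n_1}$ points and consist of many copies of each of $L_0$, $L_1$ and $L_2$. By (F2), repeating any one of these components gives a family of maps equivalent to $G^*$.

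- Repeating $L_0$ gives a thin family, in which $(*)$ allows either mode.
- Repeating $L_1$ gives a thick family with closed mode.
- Repeating $L_2$ gives a thick family with open mode.

One of the original maps disagrees with $G^*$. Apply Lemma 12 to it, and choose the family of $G^*$ with the same thickness and mode. Both presentations have at least two merges, so they are compatible.

*Sizes.* Let $B^0$ and $B^1$ be the repeated sets of the two families. Family $i$ has a member of odd index and size $2^n$ whenever $n\ge n_1$ and
$$2^n\equiv2^{n_1}\pmod{2|B^i|}.$$
Since $|B^i|<2^{n_1}$, the power of two in this modulus divides $2^{n_1}$. Both congruences therefore hold on an infinite arithmetic progression of values of $n$. We can take its difference to be the order of 2 modulo the odd part of $|B^0||B^1|$.

Apply Theorem 4, with $G_n^1$ from the family satisfying $\psi$ and $G_n^0$ from the other. This reduces QBF to $\mathrm{BP}(\psi)$. ∎

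**Proof of Theorem 1(a).** Membership in PSPACE was shown in Section 1. Suppose the hypothesis of Proposition 14 fails. Then, for each large $n$, the truth of $\psi$ on maps of size $2^n$ depends only on the type.

The four types are represented by adding fixed points to $L_0$, $L_1$, $L_2$ and $L_1\sqcup L_1$. By (F2), the truth of $\psi$ on these representatives is eventually independent of $n$. So $\psi$ is tame. Hence Proposition 14 applies to every sentence that is not tame. ∎

**Proof of Corollary 2.**

1. Apply Proposition 14 to type 0.

2. The set of periodic points is MSO-definable, so the property is an MSO property of $F$. Take two nonempty permutations that disagree on it. Attaching leaves extends both to type-3 maps of every large size $2^n$, without changing their periodic parts. So the property is not tame.

3. The fixed digraph extends to a type-3 map of every large size $2^n$. If it has a cycle, it is avoided by a type-3 map whose only cycle has another length. If it is acyclic and has a vertex of in-degree at least two, it is avoided by a union of copies of $L_1$. Otherwise it is a union of paths, so it occurs in a long cycle but not in the identity. In each case the property is not tame.

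4. For $d\ge2$, the property separates type-3 maps of every large size. For $d=0$ and $d=1$ it is tame, with $I=\{0\}$ and $I=\{0,1,2\}$ respectively. ∎
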